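\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}

\def \ge {\geqslant}
\def \le {\leqslant}


\title{Severi--Brauer surfaces and anisotropic cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

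\begin{abstract}
We give a short proof of Shramov's theorem on finite groups of birational
automorphisms of a non-trivial Severi--Brauer surface in characteristic zero.
After an extension of the base field of degree at most~$2$, such a group
preserves an anisotropic cubic form up to scalars, and the theorem follows
by linear algebra and elementary character theory.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Severi--Brauer surface} over a field $\KK$ is a $\KK$-form of the
projective plane. It is called \emph{non-trivial} if it is not isomorphic
to~$\PP^2$ over~$\KK$, or equivalently if it has no $\KK$-points.
Non-trivial Severi--Brauer surfaces correspond to central division algebras
of dimension~$9$. Accounts of this theory can be found
in~\cite[Chapter~5]{GS} and~\cite{Kollar-SB}.

The absence of points severely restricts the finite subgroups of the group
$\Bir(S)$ of birational automorphisms of such a surface~$S$. Shramov and
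Vologodsky~\cite{SV-surfaces} showed that their orders are bounded when
$\KK$ has characteristic zero and contains all roots of~$1$. Shramov then
obtained the following result, and our purpose is to prove it in a simpler way.

\begin{theorem}[{\cite[Theorem~1.2]{Shramov}}]
\label{theorem:main}
Let $\KK$ be a field of characteristic zero, let~$S$ be a non-trivial
Severi--Brauer surface over it, and let $G$ be a finite subgroup of~$\Bir(S)$.
Then
\begin{itemize}
\item[(i)] $|G|$ is odd;

\item[(ii)] $G$ has a normal abelian subgroup of index $1$ or $3$;

\item[(iii)] $G$ is an abelian $3$-group with $|G|\le 27$, provided that
all roots of $1$ lie in~$\KK$.
\end{itemize}
\end{theorem}

Both bounds are attained, and the groups that occur have been classified,
see~\cite[Theorem~1.3]{Shramov-groups}
and~\cite[Theorem~1.2]{Shramov-cubics}.

The proof in~\cite{Shramov} begins by making $G$ act on a del Pezzo surface of
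degree $3$, $6$, or~$9$, and ours begins in the same way. It then finds the
Picard rank of this surface from Weinstein's factorization of birational
maps~\cite{Weinstein}. Degree~$3$ is treated by means of a table of automorphisms
of cubic surfaces and a centralizer in the Weyl group~$\mathrm{W}(\mathrm{E}_6)$.
Degree~$9$ is treated by means of the classification of finite subgroups
of~$\PGL_3$ and a theorem from~\cite{SV-surfaces}. The later study of cubic
surfaces without points in~\cite{Shramov-cubics} relies on the classification of
automorphism groups of cubic surfaces. Sonina's recent extension to positive
characteristic~\cite{Sonina} follows the scheme of~\cite{Shramov}.
For subgroups of~$\Aut(S)$ there are also algebraic approaches,
see~\cite[Theorem~1.2]{SV-groups} and~\cite{Savelyeva}.

We use none of these results. Apart from textbook facts, the proof below needs
only the equivariant Minimal Model Program for surfaces, and its geometric part
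consists of the following statement.

\begin{proposition}\label{proposition:models}
In the setting of Theorem~\ref{theorem:main}, there is an extension
$\LL\supset\KK$ of degree at most $2$ such that $G$ embeds into $\Aut(X)$,
where $X$ is a smooth cubic surface or a Severi--Brauer surface over $\LL$
with $X(\LL)=\varnothing$.
\end{proposition}

This is weaker than \cite[Proposition~3.7]{Shramov}, and much easier to prove.
It suffices because in both cases $G$ preserves, up to scalars, a cubic form
without non-trivial zeros: the equation of the cubic surface, or the reduced norm
of the division algebra. One lemma on such forms shows that $|G|$ is odd,
and that $G$ is an elementary abelian $3$-group in the situation of~(iii).
Assertion~(ii) then follows from~(i) by a count of dimensions of representations.
We do not reprove the additional results of~\cite{Shramov} on conjugacy
of subgroups in~$\Bir(S)$.

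\smallskip
The paper is organized as follows. Proposition~\ref{proposition:models} is proved
in~\S\ref{section:models}. Two lemmas on finite linear groups are proved
in~\S\ref{section:linear}. In~\S\ref{section:proof} we deduce
Theorem~\ref{theorem:main}.

\smallskip
\textbf{Notation and conventions.}
All fields have characteristic zero. Surfaces are projective and geometrically
irreducible. We write $\bar{\KK}$ for an algebraic closure of~$\KK$,
and~$X_{\LL}$ for the base change of $X$ to a field~$\LL$. The group of cubic roots
of~$1$ is denoted by~$\mumu_3$. A smooth surface $X$ is a del Pezzo surface if
$-K_X$ is ample, and its degree is the number~$K_X^2$, which lies between $1$ and~$9$.
A form $F$ on a $\KK$-vector space~$V$ is \emph{anisotropic} if $F(v)\neq 0$
for all non-zero~$v\in V$.

\section{Equivariant models of Severi--Brauer surfaces}
\label{section:models}

The goal of this section is Proposition~\ref{proposition:models}.
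We quote three standard theorems.

\begin{theorem}[{Lang--Nishimura, see \cite[Proposition~IV.6.2]{Kollar-RatCurves}}]
\label{theorem:LN}
If two smooth projective varieties over a field are birational, and one of them
has a rational point, then so does the other.
\end{theorem}

\begin{theorem}[{see \cite[Theorem~53(2)]{Kollar-SB}}]
\label{theorem:index}
If a non-trivial Severi--Brauer surface over $\KK$ has a point over a finite
extension $\LL\supset\KK$, then $3$ divides~$[\LL:\KK]$.
\end{theorem}

\begin{theorem}[{see \cite[Theorem~1G]{Iskovskikh}}]
\label{theorem:MMP}
Let a finite group $G$ act on a smooth geometrically rational surface $Y$
over~$\KK$. Then there is a $G$-equivariant birational morphism from $Y$ to a
smooth surface $X$ which either is a del Pezzo surface, or has a conic bundle
structure $\phi\colon X\to C$ over a smooth curve of genus~$0$.
\end{theorem}

The first two of them have the following consequence.

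\begin{corollary}\label{corollary:divisible}
Let $X$ be a smooth surface over $\KK$ birational to a non-trivial Severi--Brauer
surface~$S$. Then $3$ divides the intersection number of any two divisors on~$X$,
and the cardinality of any finite $\Gal(\bar{\KK}/\KK)$-invariant subset
of~$X(\bar{\KK})$.
\end{corollary}

\begin{proof}
If $\LL$ is the residue field of a closed point of $X$, then
$S(\LL)\neq\varnothing$ by Theorem~\ref{theorem:LN}, so $3$ divides $[\LL:\KK]$ by
Theorem~\ref{theorem:index}. Both numbers in question are degrees of zero-cycles
on~$X$.
\end{proof}

The first paragraph of the next proof follows
\cite[Corollary~2.4 and Proposition~3.7]{Shramov}, and the use of the four fixed
points of a Cremona involution comes from \cite[Lemmas~3.1 and~3.2]{Shramov}.
By allowing a quadratic extension we avoid any need to know the Picard rank.

\begin{proof}[Proof of Proposition~\ref{proposition:models}]
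Normalize a projective model of the field $\KK(S)^G$ in~$\KK(S)$, and take the
minimal resolution of singularities. This gives a smooth surface birational to $S$
with a faithful regular action of~$G$. Let $X$ be the surface obtained from it by
Theorem~\ref{theorem:MMP}. If there were a conic bundle $\phi\colon X\to C$,
we would have
$$
K_X\cdot\phi^*K_C=(-2)\cdot(-2)=4,
$$
contrary to Corollary~\ref{corollary:divisible}. So $X$ is a del Pezzo surface.
By the same corollary it has no $\KK$-points, and its degree is $3$, $6$, or~$9$.
In degree $3$ it is a smooth cubic surface, and in degree $9$ it is a
Severi--Brauer surface; in these cases we take $\LL=\KK$.

Suppose that the degree is $6$. Then $X_{\bar{\KK}}$ is the blow up of
$\PP^2_{\bar{\KK}}$ at the three coordinate points. Its six $(-1)$-curves are the
sides of a hexagon, whose complement is the torus $T=\{xyz\neq 0\}$. Taking
alternate sides, we get two triples of pairwise disjoint curves. Both $G$ and
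$\Gal(\bar{\KK}/\KK)$ act by symmetries of the hexagon, and their actions
on~$X(\bar{\KK})$ commute.

We claim that $G$ preserves each triple. An element $g\in G$ that swaps the triples
acts on the hexagon either as a reflection fixing two opposite vertices, or as a
rotation by an odd multiple of~$60^\circ$. In the first case the vertices fixed by $g$
form a Galois invariant set of two points. In the second case $g^3$ acts as the
rotation by~$180^\circ$. So does the Cremona involution
$\sigma\in\Aut(X_{\bar{\KK}})$, which is given on $T$ by $t\mapsto t^{-1}$.
Hence $g^3\sigma$ preserves every side, and thus descends to a diagonal automorphism
of~$\PP^2_{\bar{\KK}}$. This means that $g^3(t)=ct^{-1}$ for some $c\in T$.
The fixed points of $g^3$ in $T$ are the solutions of $t^2=c$, and they form a Galois
invariant set of four points. Both cases contradict
Corollary~\ref{corollary:divisible}, and the claim follows.

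Each triple is defined over an extension $\LL\supset\KK$ of degree at most~$2$.
Contracting one of them, we obtain a $G$-equivariant birational morphism from $X_{\LL}$
to a Severi--Brauer surface over~$\LL$. This surface is birational to $S_{\LL}$, so
it has no $\LL$-points by Theorems~\ref{theorem:LN} and~\ref{theorem:index}.
\end{proof}

\section{Finite linear groups}
\label{section:linear}

This section contains no geometry. Its first lemma is the key step of the proof.
The idea of evaluating an anisotropic form on eigenvectors was used for quadratic
forms by Bandman and Zarhin~\cite[\S4]{BZ}. There it gives exponent $2$ for a finite
group of isometries, so that commutativity is automatic. A group of exponent $3$
need not be abelian, and for cubic forms one more argument is required.

\begin{lemma}\label{lemma:cubic-form}
Let $F$ be an anisotropic cubic form on a finite-dimensional $\KK$-vector
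space~$V\neq 0$. Let $G\subset\GL(V)$ be a finite group containing no scalar operators
except the identity. Suppose that for every $g\in G$ one has $F\circ g=\chi(g)F$
with $\chi(g)\in\KK^*$. Then
\begin{itemize}
\item[(i)] $|G|$ is odd;

\item[(ii)] if $\KK$ contains all roots of $1$, then $G\cong\mumu_3^r$ for some $r\ge 0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g\in G$ be diagonalizable over $\KK$. If $gv=\lambda v$ and $v\neq 0$, then
$$
\lambda^3F(v)=F(gv)=\chi(g)F(v),
$$
and so $\lambda^3=\chi(g)$. Thus $g^3$ is the scalar operator $\chi(g)$, and
therefore
\begin{equation}\label{eq:cube}
g^3=1,\qquad F\circ g=F.
\end{equation}
An element of order $2$ would be diagonalizable over $\KK$ and would
violate~\eqref{eq:cube}. This proves~(i).

Now let $\KK$ contain all roots of $1$. Then every element of $G$ is diagonalizable
over~$\KK$ and satisfies~\eqref{eq:cube}. It remains to show that the $3$-group $G$ is
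abelian. Assume that it is not, and let $Z$ be its center. Choose $a\in G$ whose
image is a non-trivial central element of the $3$-group $G/Z$, and choose $b\in G$ not
commuting with~$a$. Then $ab=baz$ with $1\neq z\in Z$. The commuting operators
$a$ and $z$ have a common eigenvector $v\in V$ such that
$$
av=\lambda v,\qquad zv=\omega v,\qquad \lambda^3=\omega^3=1,\qquad \omega\neq 1.
$$
Put $w=bv$. Then $F(w)=F(v)$ and $aw=bazv=\lambda\omega w$; in particular, $w\neq v$.
Since $a$ preserves~$F$, the binary cubic form $f(x,y)=F(xv+yw)$ satisfies
$$
f(x,y)=f(\lambda x,\lambda\omega y)=f(x,\omega y).
$$
So $f$ does not involve the monomials $x^2y$ and $xy^2$, that is,
$f=F(v)(x^3+y^3)$. Hence $F(v-w)=0$, which is impossible since $F$ is anisotropic.
\end{proof}

The second lemma is classical, and can be extracted from the classification of
finite linear groups in~\cite{Blichfeldt}; compare~\cite[Lemma~4.1(i)]{Shramov}.
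We derive it directly from Burnside's observation that a group of odd order has no
non-trivial self-dual irreducible representations, and recall the usual proof of
the latter.

\begin{lemma}\label{lemma:odd}
If $n\le 4$, then every finite subgroup $\Gamma\subset\GL_n(\bar{\KK})$ of odd order
has a normal abelian subgroup of index $1$ or~$3$.
\end{lemma}

\begin{proof}
The dimension of an irreducible representation divides the order of the group
\cite[\S6.5]{Serre}, so it is odd for $\Gamma$ and for its subgroups.
No non-trivial irreducible character~$\theta$ of $\Gamma$ is self-dual. Otherwise,
pairing each $g\neq 1$ with $g^{-1}\neq g$, we would get
$$
0=\sum_{g\in\Gamma}\theta(g)=\theta(1)+2\alpha
$$
with an algebraic integer $\alpha$, and $\theta(1)$ would be even.

We may assume that $\Gamma$ is not abelian. Then $\bar{\KK}^n=U\oplus U'$, where $U$ is
an irreducible representation of dimension $3$ and $\dim U'\le 1$. Let $\Gamma$ act by
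conjugation on the $8$-dimensional space $E\subset\End(U)$ of operators of trace zero.
This representation is self-dual, and has no trivial summands by Schur's lemma. Its
irreducible summands therefore come in dual pairs, so that $E\cong W\oplus W^*$ with
$\dim W=4$. The irreducible summands of $W$ have odd dimensions, so one of them is
one-dimensional. In other words, there are a non-zero $M\in E$ and a non-trivial
homomorphism $\psi\colon\Gamma\to\bar{\KK}^*$ such that
$$
gMg^{-1}=\psi(g)M\qquad\text{for all } g\in\Gamma.
$$
The kernel of $M$ is $\Gamma$-invariant, so $M$ is invertible, and taking determinants
gives $\psi^3=1$. Thus $H=\ker\psi$ is a normal subgroup of index~$3$. It preserves
the eigenspaces of the non-scalar operator $M$, so $U$ is reducible as a
representation of~$H$. Since $H$ has no irreducible representations of dimension~$2$,
it is diagonalizable on $U\oplus U'$, and hence abelian.
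\end{proof}

\section{Finite groups of birational automorphisms}
\label{section:proof}

We now combine the results of the two previous sections.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Take $\LL$ and $X$ as in Proposition~\ref{proposition:models}. The conclusions of
the theorem concern $G$ as an abstract group, and $\LL$ contains all roots of $1$
if $\KK$ does. So we replace $\KK$ by~$\LL$, and consider $G$ as a subgroup
of~$\Aut(X)$.

Suppose that $X$ is a cubic surface. The group $G$ acts linearly on the
four-dimensional space $V=H^0(X,\omega_X^{-1})^*$, and the anticanonical embedding
of $X$ into the projectivization of $V$ is $G$-equivariant. Thus no non-trivial
element of $G$ acts on $V$ by a scalar, and $G$ preserves the equation $F$ of $X$ up to
scalars. The form $F$ is anisotropic because $X(\KK)=\varnothing$.
Hence Lemma~\ref{lemma:cubic-form}(i) gives assertion~(i), and then
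Lemma~\ref{lemma:odd} gives assertion~(ii). If $\KK$ contains all roots of~$1$, then
$G\cong\mumu_3^r$ by Lemma~\ref{lemma:cubic-form}(ii). In a suitable basis, $G$ lies in
the diagonal subgroup $\mumu_3^4\subset\GL(V)$ and meets the scalar subgroup $\mumu_3$
trivially. So $|G|\le 27$, which proves assertion~(iii).

Suppose that $X$ is a non-trivial Severi--Brauer surface, and let $A$ be the
corresponding $9$-dimensional central division algebra. The group $\Aut(X)$ is
isomorphic to the group $A^*/\KK^*$ of automorphisms of the $\KK$-algebra $A$, see
\cite[Chapter~5]{GS} or \cite[Lemma~4.1]{SV-groups}. Thus $G\subset\GL(A)$, and $G$
contains no non-trivial scalars because it fixes~$1\in A$. The reduced norm is a
$G$-invariant cubic form on~$A$. It is anisotropic, since it is multiplicative and all
non-zero elements of $A$ are invertible. Hence Lemma~\ref{lemma:cubic-form}(i) gives
assertion~(i). The preimage of
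$$
G\subset\Aut(X_{\bar{\KK}})\cong\PGL_3(\bar{\KK})
$$
in $\SL_3(\bar{\KK})$ has odd order $3|G|$. By Lemma~\ref{lemma:odd} it has a normal
abelian subgroup of index $1$ or $3$, and then so does its quotient~$G$. This is
assertion~(ii). If $\KK$ contains all roots of~$1$, then $G\cong\mumu_3^r$ by
Lemma~\ref{lemma:cubic-form}(ii), and $A$ is a sum of one-dimensional representations
of~$G$. The characters that occur in $A$ generate the character group of~$G$, because
the action is faithful. They are also closed under multiplication, because $A$ has
no zero divisors. So every character occurs, and $|G|\le\dim A=9$, which proves
assertion~(iii).
\end{proof}

\begin{remark}
We used only two properties of the smooth surface $S$: it is geometrically rational,
and the degrees of all its closed points are divisible by~$3$. So
Theorem~\ref{theorem:main} holds for every smooth surface with these properties;
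compare~\cite[Theorem~1.4]{Shramov-cubics}.
\end{remark}

\end{document}
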